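# The Grothendieck construction for categorical patterns via one lifting lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arakawa proved that, for a commutative categorical pattern $\mathfrak P$ and any simplicial set $S$, straightening lifts to an equivalence between $\mathfrak P$-bundles over $S$ and diagrams $S\to\mathfrak P\text{-Fib}$. We give a short proof. Slicing Lurie's straightening equivalence reduces the theorem to a fibrewise recognition statement. We prove that statement with one elementary lemma, valid over any simplicial set, which moves a lifting problem into a fibre. The Quillen equivalence from which the theorem was originally deduced is recovered afterwards by the same method.

## 1. Introduction

### Definitions

An ∞-category is a quasi-category. Let $p:X\to B$ be an inner fibration of simplicial sets.

- **(L1)** An edge $e$ is *$p$-cocartesian* if every lifting problem for $\Lambda^n_0\subset\Delta^n$, $n\ge2$, that sends $\Delta^{\{0,1\}}$ to $e$ has a solution.
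- **(L2)** A cone $c:K^\triangleleft\to X$ is a *$p$-limit* if every lifting problem for $\partial\Delta^n\star K\subset\Delta^n\star K$, $n\ge1$, that restricts to $c$ on $\{n\}\star K$ has a solution.

A *pattern* $\mathfrak Q=(M,\{c_\alpha:K_\alpha^\triangleleft\to B\})$ on $B$ consists of a set of cones and a set $M$ of edges, containing the degenerate edges and the edges of the cones. Call an edge of $X$ *marked* if it lies over $M$ and is locally $p$-cocartesian, that is, cocartesian after pullback along its image $\Delta^1\to B$. The inner fibration $p$ is *$\mathfrak Q$-fibered* if the following hold.

- **(F1)** Every edge of $M$ has a marked lift with any prescribed source, and marked edges are $p$-cocartesian.
- **(F2)** Every lift of $c_\alpha|K_\alpha$ with all edges marked extends to a lift of $c_\alpha$ with all edges marked, and every such lift of $c_\alpha$ is a $p$-limit.

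This is [A, Definition 2.1], following [HA, B.0.19], with all 2-simplices selected. There the second half of (F1) is required only over 2-simplices of $B$. The two forms agree: for $e:x\to y$, the left fibration $X_{e/}\to X_{x/}\times_{B_{px/}}B_{pe/}$ is trivial if its fibres are contractible [HTT, 2.1.3.4], and each fibre is computed over one 2-simplex.

By [HA, B.0.20], marked simplicial sets over $(B,M)$ form a combinatorial simplicial model category $\mathbf M_{\mathfrak Q}$. Its cofibrations are the monomorphisms, and its fibrant objects are the $\mathfrak Q$-fibered maps with the marking above. The $n$-simplices of its mapping complexes are the maps $(\Delta^n)^\sharp\times X\to Y$ over $B$. Write $\mathfrak Q\text{-Fib}$ for the coherent nerve of the fibrant objects. Taking all edges and no cones gives the cocartesian model structure and the ∞-category $\mathrm{coCart}(B)$.

Now fix an ∞-category $D$ and a pattern $\mathfrak P=(M,\{c_\alpha\})$ on $D$ such that $M$ contains the equivalences. This is a *commutative categorical pattern* in the sense of [A]. For a simplicial set $S$, let $S\times\mathfrak P$ be the pattern on $S\times D$ with edges $S_1\times M$ and cones $\{v\}\times c_\alpha$, $v\in S_0$. Put
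$$\mathfrak P\text{-Bund}(S)=(S\times\mathfrak P)\text{-Fib}.$$

**Theorem A** ([A, Theorem 1.5 and Corollary 5.10]). *For every simplicial set $S$, the straightening equivalence $\mathrm{coCart}(S)\simeq\mathrm{Fun}(S,\mathrm{Cat}_\infty)$ lifts along the forgetful functors to an equivalence*
$$\mathfrak P\text{-Bund}(S)\simeq\mathrm{Fun}(S,\mathfrak P\text{-Fib}).$$

We also reprove the fibrewise description of the objects on the left (Proposition 2) and the Quillen form of the theorem (Theorem B).

### Previous proofs

To my knowledge, [A] contains the only proof in this generality. It starts from Lurie's straightening theorem and first establishes a Quillen equivalence. This requires:

- criteria for weak equivalences (§2.2 and Proposition 3.10 there);
- invariance of the pattern model structures under equivalences of ∞-categories (§2.3);
- a fibrewise criterion for relative colimits (Lemmas 3.8 and 3.9);
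- a reduction from simplicial sets to ∞-categories (§5.1);
- an analysis of the counit of the straightening adjunction (§5.3).

Arakawa notes that the Quillen equivalence is not needed for Theorem A [A, Remark 1.6]. Indeed, when $S$ is an ∞-category, a shorter route can be assembled from the literature. Haugseng, Hebestreit, Linskens and Nuiten straighten functors to $S\times D$ in one variable by slicing [HHLN, §2.2]. One can then apply a fibrewise criterion for cocartesian edges (compare [HTT, 4.3.1.10] and [HMS, Lemma A.1.8]) and another for relative limits [HTT, 4.3.1.15]. These criteria concern ∞-categories, so a general $S$ needs a further argument.

### What is new

We use the slicing idea and claim no novelty for it. There are two simplifications.

1. A single horn-filling argument, Lemma 1, replaces both fibrewise criteria. It works over any simplicial set, so $S$ is never replaced by an equivalent ∞-category. Its model is the proof that a left fibration with contractible fibres is trivial [HTT, 2.1.3.4].
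2. Both Theorem A and the Quillen equivalence come from restricting a known equivalence to subcategories. This removes the invariance theorems, the criteria for weak equivalences and the counit analysis.

The proof of Theorem A is §§3–4. No result of [A] is used. As in [A], we assume Lurie's straightening theorem, to which the statement refers.

## 2. Standard facts

**(S1) Locality.** Condition (F1) involves one simplex of $B$ at a time. It is therefore stable under pullback and can be checked after pullback to simplices. Locally cocartesian lifts are unique up to equivalence, so (F1) holds as soon as every edge of $M$ has a $p$-cocartesian lift with any prescribed source.

**(S2) Cancellation.** For an inner fibration of ∞-categories and a 2-simplex whose edge $01$ is cocartesian, the edge $12$ is cocartesian if and only if $02$ is [HTT, 2.4.1.7]. Pulling back to $\Delta^2$ gives the same statement for marked edges over any $B$, provided (F1) holds and all three edges lie over $M$.

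Applying this twice gives the *square rule*. Suppose (F1) holds and a map $\Delta^1\times\Delta^1\to X$ has all its edges over $M$. If $\{0\}\times\Delta^1$ and both edges $\Delta^1\times\{i\}$ are marked, then all its edges are marked.

**(S3) Families.** Let $\mathfrak E$ be the pattern on $D$ with the equivalences as edges and no cones. Call an $(S\times\mathfrak E)$-fibered map a *family*, and call its marked edges *horizontal*. Put $\mathrm{Fam}(S)=\mathfrak E\text{-Bund}(S)$. Every $(S\times\mathfrak P)$-fibered map is a family.

Let $D^\natural$ be $D$ with its equivalences marked. Families, with their horizontal edges, are exactly the fibrations $X\to S^\sharp\times D^\natural$ in the cocartesian model structure over $S$. Indeed, by [HTT, 3.1.1.6] they are the maps with the right lifting property for marked left anodyne maps. For a fibrant target, this property characterizes fibrations ([N, Theorem 2.18 and §4]; Lemma 4 below also proves the nontrivial implication). In particular, the horizontal edges are the cocartesian edges of $X\to S$.

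**(S4) Horizontal homotopies.** For simplicial sets $L\subset A$, the inclusion
$$(\{0\}\times A^\flat)\cup((\Delta^1)^\sharp\times L^\flat)\ \subset\ (\Delta^1)^\sharp\times A^\flat\tag{$*$}$$
is marked left anodyne [HTT, 3.1.2.3]. Let $X$ be a family and let $a:A\to X$ lie over $(\sigma,\delta):A\to S\times D$. Let $k:\Delta^1\times A\to S$ be a homotopy that starts at $\sigma$ and is stationary on $L$. Then $(k,\delta\circ\mathrm{pr})$ has a lift $H:\Delta^1\times A\to X$ that starts at $a$, is stationary on $L$, and sends each edge $\Delta^1\times\{z\}$ to a horizontal edge. We call $H$ a *horizontal homotopy along $k$*. By the same reference, it is unique up to contractible choice.

For an edge $u:v\to w$ of $S$, take $A$ to be the fibre $X_v$ and $k=u\circ\mathrm{pr}$. The end of $H$ is the *transport functor* $u_!:X_v\to X_w$ over $D$. By uniqueness, any horizontal homotopy along $u\circ\mathrm{pr}$ starting at a map $a$ ends at a map equivalent to $u_!a$.

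**(S5) Slices** [HTT, 6.1.3.13]. Let $Z$ be a fibrant and cofibrant object of a simplicial model category $\mathbf A$. Then $N((\mathbf A_{/Z})^\circ)\to N(\mathbf A^\circ)_{/Z}$ is an equivalence, where $\circ$ denotes the fibrant and cofibrant objects.

**(S6) Straightening** [HTT, 3.2.0.1 and 4.2.4.4]. There is an equivalence $\mathrm{St}:\mathrm{coCart}(S)\to\mathrm{Fun}(S,\mathrm{Cat}_\infty)$, with equivalences $\mathrm{St}(X)(v)\simeq X_v$ natural in $X$. Under these, $\mathrm{St}(X)(u)$ is transport along $u$, and $\mathrm{St}(S\times D)$ is the constant diagram at $D$.

## 3. Moving a lifting problem into a fibre

Let $p:X\to S\times D$ be a family, and let $A\subset Z$ be one of the inclusions in (L1) or (L2). In both cases $Z=\Delta^n\star K$, with $K=\emptyset$ for (L1). In both cases $A$ contains $L=\{n\}\star K$ and every simplex that misses the vertex $n$.

Let $h:\Delta^1\times Z\to Z$ be the deformation of $Z$ onto $L$ given on each $\Delta^n\star\Delta^j=\Delta^{n+j+1}$, $j\ge-1$, by
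$$h(0,i)=i,\qquad h(1,i)=\max(i,n).$$

Consider a lifting problem given by $a:A\to X$ and $(\sigma,\delta):Z\to S\times D$, and suppose that $\sigma|L$ is constant at a vertex $w$. Choose a horizontal homotopy $H:\Delta^1\times A\to X$ along $\sigma h$ that starts at $a$ and is stationary on $L$. Its end is a map $a':A\to X_w$ which lies over $\delta|A$ and agrees with $a$ on $L$.

**Lemma 1.** *If $a'$ extends to a lift $Z\to X_w$ of $\delta$, then $a$ extends to a lift $Z\to X$ of $(\sigma,\delta)$.*

*Proof.* Together, $H$ and the extension of $a'$ lift $(\sigma h,\delta\circ\mathrm{pr})$ on $(\Delta^1\times A)\cup(\{1\}\times Z)$. We extend this lift to $\Delta^1\times Z$. Its restriction to $\{0\}\times Z$ then solves the problem.

Attach the nondegenerate simplices $\tau:\Delta^m\to Z$ outside $A$ in order of dimension. Each has $m\ge1$ and contains the vertex $n$, so its last vertex lies in $L$. We must extend the lift from $(\Delta^1\times\partial\Delta^m)\cup(\{1\}\times\Delta^m)$ to the prism $\Delta^1\times\Delta^m$. Add the simplices
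$$\pi_i=\big((0,0),\dots,(0,i),(1,i),\dots,(1,m)\big),\qquad i=0,\dots,m,$$
in this order. The simplex $\pi_i$ is attached along $\Lambda^{m+1}_{i+1}$. For $i<m$ this horn is inner, so the lift extends.

The last horn is $\Lambda^{m+1}_{m+1}$. Its final edge $\Delta^1\times\{m\}$ goes to a degenerate edge of $X$, because $H$ is stationary on $L$. Moreover, both $h$ and $\mathrm{pr}$ send $\pi_m$ to the degenerate simplex $s_m\tau$. So this is a lifting problem for the inner fibration of ∞-categories
$$X\times_{S\times D}\Delta^m\to\Delta^m,$$
and its final edge is degenerate there too. Equivalences are cartesian for inner fibrations of ∞-categories [HTT, 2.4.1.5], so the horn can be filled. ∎

In the rest of this section and in §4, "marked" refers to $S\times\mathfrak P$. By definition, an edge of a fibre $X_v$ is marked in $X$ if and only if it is marked for $X_v\to D$ and $\mathfrak P$.

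**Proposition 2.**

1. *A family $X$ is $(S\times\mathfrak P)$-fibered if and only if every fibre $X_v\to D$ is $\mathfrak P$-fibered and every transport functor preserves marked edges.*
2. *A map of families between two such objects preserves marked edges if and only if it does so on every fibre.*

By (S3), part 1 says that the objects of $\mathfrak P\text{-Bund}(S)$ are exactly the $\mathfrak P$-bundles of [A, Definition 3.1].

*Proof.* (1) Suppose $X$ is $(S\times\mathfrak P)$-fibered. Conditions (F1) and (F2) restrict to the fibres. Transport preserves marked edges by the square rule.

Conversely, assume the conditions on fibres and transport.

*Condition (F2).* The required extensions of diagrams exist in the fibres. Let $c$ be a lift of $\{w\}\times c_\alpha$ with all edges marked, and take a lifting problem (L2) for $c$. The map $a'$ still restricts to $c$ on $L$. Since $c$ is a relative limit for $X_w\to D$, the map $a'$ extends. By Lemma 1, so does $a$.

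*Condition (F1).* The hypotheses are stable under pullback in $S$, so by (S1) we may take $S=\Delta^r$.

Let $e$ be a marked edge of a fibre $X_v$, and take a lifting problem (L1) for $e$. Since $S$ is a poset, $\sigma h$ restricts on $\Delta^1\times\Delta^{\{0,1\}}$ to $u\circ\mathrm{pr}$, where $u$ is the edge from $v$ to $w=\sigma(n)$. Thus $a'|\Delta^{\{0,1\}}$ is equivalent to $u_!e$, which is cocartesian for $X_w\to D$. So $a'$ extends, and by Lemma 1 so does $a$. Hence $e$ is $p$-cocartesian.

Now let $(u,g)$ be any edge of $S\times D$ with $g\in M$. The 2-simplex $(s_1u,s_0g)$ exhibits it as $(u,\mathrm{id})$ followed by $(\mathrm{id},g)$. Starting at a prescribed source, lift the first edge horizontally and the second to a marked edge of the fibre. Filling the inner horn gives a lift of $(u,g)$, which is $p$-cocartesian by (S2). By (S1), this proves (F1).

(2) Suppose that $f$ preserves horizontal edges and the marked edges of the fibres. Let $e$ be a marked edge over $(u,g)$. Choose a horizontal lift $e_1$ of $(u,\mathrm{id})$ with the same source. Filling a horn $\Lambda^2_0$ over $(s_1u,s_0g)$ exhibits $e$ as $e_1$ followed by an edge $e_2$ of a fibre. By (S2), $e_2$ is marked. Then $f(e_1)$ and $f(e_2)$ are marked, hence so is $f(e)$. The converse is immediate. ∎

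## 4. Proof of Theorem A

A subcategory of an ∞-category is the preimage of a subcategory of its homotopy category. It is *replete* if it contains every equivalence whose source it contains.

**Lemma 3.** *$\mathfrak P\text{-Bund}(S)$ is a replete subcategory of $\mathrm{Fam}(S)$. It consists of the $(S\times\mathfrak P)$-fibered families and the maps preserving marked edges.*

*Proof.* Let $X$ and $Y$ be $(S\times\mathfrak P)$-fibered. Consider a simplex $\Delta^n\times X\to Y$ of their mapping complex as families. If its initial vertex preserves marked edges, the square rule shows that the simplex is a marked map $(\Delta^n)^\sharp\times X\to Y$. The mapping complex of families is a Kan complex, so the mapping complex of $\mathfrak P$-bundles is a union of its components. This gives the stated subcategory.

By Brown's factorization lemma, an equivalence of families is a section of a trivial fibration followed by a trivial fibration. A trivial fibration over $S\times D$ preserves and reflects the lifting properties (L1) and (L2), also after pullback to an edge. It therefore preserves and reflects marked edges, (F1) and (F2). This proves repleteness. ∎

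*Proof of Theorem A.* By (S3), (S5) and (S6), there is an equivalence
$$\begin{aligned}
\Theta:\ \mathrm{Fam}(S)&\simeq\mathrm{coCart}(S)_{/S\times D}\simeq\mathrm{Fun}(S,\mathrm{Cat}_\infty)_{/\mathrm{const}\,D}\\
&\simeq\mathrm{Fun}\big(S,(\mathrm{Cat}_\infty)_{/D}\big)\simeq\mathrm{Fun}\big(S,\mathrm{Fam}(\Delta^0)\big).
\end{aligned}$$
The third step is the exponential law, with slices modelled as fibres of arrow categories [HTT, 4.2.1.5]. By construction, $\Theta$ lifts straightening.

By Lemma 3 for $\Delta^0$, the ∞-category $\mathrm{Fun}(S,\mathfrak P\text{-Fib})$ is a replete subcategory of the target. Its objects are the diagrams that send every vertex and edge into $\mathfrak P\text{-Fib}$. Its morphisms are the transformations whose components lie in $\mathfrak P\text{-Fib}$.

By (S6), $\Theta(X)(v)\simeq X_v$ over $D$, naturally in $X$, and the underlying functor of $\Theta(X)(u)$ is equivalent to $u_!$. Preservation of cocartesian edges is invariant under natural equivalence of functors. Proposition 2 therefore says exactly that
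$$\mathfrak P\text{-Bund}(S)=\Theta^{-1}\big(\mathrm{Fun}(S,\mathfrak P\text{-Fib})\big).$$
An equivalence restricts to an equivalence from the preimage of a replete subcategory onto that subcategory. ∎

## 5. The Quillen equivalence

This section is not needed for Theorem A.

Let $\phi:\mathfrak C[S]\to\mathcal C$ be a weak equivalence of simplicial categories, with the orientation conventions of [A]. We suppress $\phi$ when evaluating diagrams, and we give categories $\mathrm{Fun}^s$ of simplicial functors their projective model structures. Let
$$\mathrm{Un}:\mathrm{Fun}^s(\mathcal C,\mathrm{sSet}^+)\to\mathrm{sSet}^+_{/S}$$
be Lurie's covariant unstraightening, a right Quillen equivalence. Write $Y'$ for the unstraightening of $Y$ over a point. We use the following properties of the construction [HTT, §§2.2.1, 2.2.2, 3.2.1].

- **(U1)** Unstraightening commutes with base change in $S$. Thus $(\mathrm{Un}\,F)_v=F(v)'$ and $\mathrm{Un}(\mathrm{const}\,Y)=S^\sharp\times Y'$. The underlying simplicial set of $\mathrm{Un}\,F$ does not depend on the markings.
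- **(U2)** There is a natural map $\eta:Y\to Y'$, bijective on vertices, edges and marked edges. If $Y$ is an ∞-category, it is an equivalence of ∞-categories [HTT, 3.2.1.14].
- **(U3)** An edge of $\mathrm{Un}\,F$ over $u:v\to w$ with source $x$ is a pair $(u,e)$, where $e:F(u)x\to y$ is an edge of $F(w)$. It is marked if and only if $e$ is. A 2-simplex over $s_1u$ exhibits it as $(u,\mathrm{id})$ followed by $(\mathrm{id}_w,e)=\eta(e)$.

By (U2), $\mathfrak P'=(\eta M,\{\eta c_\alpha\})$ is a commutative pattern on $D'$. It is called $\mathfrak P_{\mathrm{Un}}$ in [A]. Let $U$ be the functor induced by $\mathrm{Un}$ on diagrams over $(D,M)$.

**Theorem B** ([A, Theorem 5.7 and Proposition 5.5]). *Both functors*
$$\mathrm{Fun}^s(\mathcal C,\mathbf M_{\mathfrak P})\xrightarrow{\ U\ }\mathbf M_{S\times\mathfrak P'}\xrightarrow{\ \eta^*\ }\mathbf M_{S\times\mathfrak P}$$
*are right Quillen equivalences.*

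We need a familiar retract argument (compare [N, §2]).

**Lemma 4.** *Let $\mathfrak Q$ be a pattern on $B$. A map $f:X\to Y$ between fibrant objects of $\mathbf M_{\mathfrak Q}$ is a fibration if and only if it lifts against $(*)$ for all $L\subset A$ over $B$, where $\Delta^1\times A$ maps to $B$ through $A$.*

*Proof.* These inclusions are trivial cofibrations because the model structure is simplicial.

Conversely, factor $f$ as a trivial cofibration $i:X\to Z$ followed by a fibration $g$. Since $X$ and $Z$ are fibrant, there are a retraction $r$ of $i$ and a homotopy $k$ from $ir$ to $\mathrm{id}_Z$ that is stationary on $X$. Lift $gk$ to a homotopy that starts at $r$ and is stationary on $X$. Its end $r'$ preserves marked edges by the square rule, and it satisfies $r'i=\mathrm{id}$ and $fr'=g$. So $f$ is a retract of $g$. ∎

Write $X\mapsto X_0$ for the operation that keeps only the markings over equivalences of $D$ or $D'$, and apply it pointwise to diagrams. It commutes with $U$ and $\eta^*$. The condition in Lemma 4 involves only markings over degenerate edges. Hence a map $f$ between fibrant objects is a fibration if and only if $f_0$ is.

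*Proof of Theorem B.*

*Step 1: the case $\mathfrak P=\mathfrak E$.* A model structure is determined by its cofibrations and fibrant objects. So by (S3), the three model categories are the slices over the fibrant objects $\mathrm{const}\,D^\natural$, $S^\sharp\times(D')^\natural$ and $S^\sharp\times D^\natural$. A right Quillen equivalence induces one on slices over a fibrant object and its image. Pullback along a weak equivalence between fibrant objects is also a right Quillen equivalence. This proves the case $\mathfrak P=\mathfrak E$.

By [HTT, 4.2.4.4], for a combinatorial simplicial model category $\mathbf A$, passing to coherent nerves identifies the homotopy category of $\mathrm{Fun}^s(\mathcal C,\mathbf A)$ with that of $\mathrm{Fun}(S,N(\mathbf A^\circ))$. We thus obtain equivalences of homotopy categories
$$\mathrm{hFun}(S,\mathrm{Fam}(\Delta^0))\to\mathrm{hFam}'(S)\to\mathrm{hFam}(S),\tag{$**$}$$
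where $\mathrm{Fam}'$ refers to $D'$.

*Step 2: the equivalences $(**)$ match the subcategories.* Let $Y\to D'$ be a family over a point, hence a categorical fibration. The projection $\eta^*Y\to Y$ is an equivalence over the equivalence $\eta$. It therefore preserves and reflects cocartesian edges and relative limits [HTT, 4.3.1.6]. Lifts of edges or cones to $\eta^*Y$ are the same as lifts of their images to $Y$. So $Y$ and $\eta^*Y$ have the same marked edges, and $Y$ is $\mathfrak P'$-fibered if and only if $\eta^*Y$ is $\mathfrak P$-fibered.

For a family $V\to D$ over a point, the natural map $V\to\eta^*V'$ is an equivalence over $D$. By Lemma 3, $V$ is $\mathfrak P$-fibered if and only if $V'$ is $\mathfrak P'$-fibered, and in that case $\eta$ identifies their marked edges.

The fibres and transport functors of $\eta^*X$ are the pullbacks of those of $X$. For a fibrant $G:\mathcal C\to\mathbf M_{\mathfrak E}$, those of $UG$ are $G(v)'$ and $G(u)'$. To see the last claim, unstraighten the map $(\mathrm{id},G(u)):\mathrm{const}\,G(v)\to u^*G$ over $\Delta^1$. By (U1), this gives a horizontal homotopy ending at $G(u)'$.

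Proposition 2 now shows that $(**)$ restricts to equivalences of replete subcategories
$$\mathrm{hFun}(S,\mathfrak P\text{-Fib})\to\mathrm h\,\mathfrak P'\text{-Bund}(S)\to\mathrm h\,\mathfrak P\text{-Bund}(S).$$

*Step 3: $U$ and $\eta^*$ are right Quillen.* Both are right adjoints. Both preserve trivial fibrations, since $\mathrm{Un}$ and pullback do.

They also preserve fibrant objects. By Step 2 the underlying maps are fibered, so only the markings need checking. For $\eta^*$, being locally cocartesian is unchanged by pullback. For $U$, let $F$ be fibrant and let $(u,e)$ be an edge with $e$ over $M$. The edge $(u,\mathrm{id})$ is horizontal in the family $U(F_0)$. By (U3) and (S2), $(u,e)$ is locally cocartesian if and only if $\eta(e)$ is. By Step 2, this holds if and only if $e$ is marked, as required.

By Step 1 and the observation after Lemma 4, both functors preserve fibrations between fibrant objects. A right adjoint that preserves these and the trivial fibrations is right Quillen [JT, Proposition 7.15].

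*Step 4: conclusion.* By Lemma 3 and [HTT, 4.2.4.4], the operation $(-)_0$ identifies the homotopy categories of the three model categories with the three subcategories in Step 2. Since $U$ and $\eta^*$ commute with $(-)_0$, their right derived functors are the equivalences found there. ∎

## References

- **[A]** K. Arakawa, *The Grothendieck construction for ∞-categories fibered over categorical patterns*, arXiv:2404.01025.
- **[HA]** J. Lurie, *Higher Algebra*, 2017.
- **[HHLN]** R. Haugseng, F. Hebestreit, S. Linskens and J. Nuiten, *Lax monoidal adjunctions, two-variable fibrations and the calculus of mates*, Proc. London Math. Soc. 127 (2023); arXiv:2011.08808.
- **[HMS]** R. Haugseng, V. Melani and P. Safronov, *Shifted coisotropic correspondences*, J. Inst. Math. Jussieu 21 (2022).
- **[HTT]** J. Lurie, *Higher Topos Theory*, Annals of Mathematics Studies 170, Princeton University Press, 2009.
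- **[JT]** A. Joyal and M. Tierney, *Quasi-categories vs Segal spaces*, Contemp. Math. 431 (2007).
- **[N]** H. K. Nguyen, *Covariant & contravariant homotopy theories*, arXiv:1908.06879.
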